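\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A proof of the Hamilton decomposition conjecture\\
for the permutahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Shi and Lu conjectured that the graph of the permutahedron,
also called the bubble-sort graph, is an edge-disjoint union of
Hamilton cycles and at most one perfect matching. The conjecture was
known for permutations of at most six letters. This article proves it
in full: the permutations of $n$ letters have
$\lfloor (n-1)/2\rfloor$ cyclic Gray codes by adjacent swaps, no two
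of which share a step. The main tool is a lemma that turns two
$2$-factors into Hamilton cycles simultaneously. It applies when the
vertices are partitioned into prisms, and it reduces the task to
dividing one edge set between two spanning trees, which the matroid
partition theorem does. As a consequence, the standard Cayley graph of
every irreducible finite Coxeter group of odd rank also has a Hamilton
decomposition. The proof starts from two explicit lists of $24$ words,
which can be checked by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The decomposition conjecture}

Write the permutations of $[n]=\{1,\dots,n\}$ as words, and join two
words when they differ by a swap of adjacent letters. The resulting
$(n-1)$-regular graph $\Pi_n$ is the graph of the
\emph{permutahedron}. In the literature on interconnection networks it
is called the \emph{bubble-sort graph}. The algorithm of Steinhaus,
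Johnson \cite{johnson} and Trotter \cite{trotter} traces a Hamilton
cycle in it, one of the basic combinatorial Gray codes \cite{muetze}.

A \emph{Hamilton decomposition} of a $d$-regular graph is a set of
$\lfloor d/2\rfloor$ edge-disjoint Hamilton cycles. They use every edge
when $d$ is even and leave a perfect matching when $d$ is odd.
Hypercubes have Hamilton decompositions \cite{abs}, but there are
infinitely many connected Cayley graphs that have none \cite{bryant}.
Shi and Lu conjectured that $\Pi_n$ has one for every $n$. The
conjecture is stated by Shi, Niu and Lu \cite{shi}, who proved it for
$n=5$ and $n=6$; smaller cases ask for at most one cycle. To our
knowledge, no case with $n\ge7$ has been settled in the literature.

\subsection{The result}

\noindent\textbf{Main theorem} (Theorem~\ref{thm:main}).
\emph{For every $n\ge2$, the graph $\Pi_n$ has a Hamilton
decomposition.}
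\medskip

\noindent
Conway, Sloane and Wilks \cite{csw} found a Hamilton cycle in the
standard Cayley graph of every finite Coxeter group of rank at least
two. For the irreducible groups of odd rank, we strengthen this to a
Hamilton decomposition (Corollary~\ref{cor:coxeter}).

\subsection{The proof in outline}

Think of the cycles as colors. Exchanging the colors on a $4$-cycle
that alternates between two of them can merge two cycles of one color,
but it may split a cycle of the other. When the degree is odd, the
leftover matching can always serve as the other color, and nothing is
lost (Section~\ref{sec:odd}).

When the degree is even there is no such reserve. We pass from
$\Pi_{n-2}$ to $\Pi_n$ by putting a decomposition of $\Pi_{n-2}$ on
each set of words with given last two letters. The two new swaps form
a new color $X$, which consists of $n!/6$ hexagons. All of them must be
merged, while each old color has only $n(n-1)$ cycles.

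We single out one old color $H$ to do most of this work. The last swap
pairs the cycles of $H$ into prisms. We first fix a set of
$4$-cycles, the \emph{links}, that pairs off all but two of the cycles
of $X$. Each remaining edge of a prism then has a choice. It can stay
in $H$, where it helps to connect $H$, or it can be traded to $X$,
where it helps to connect $X$. There are exactly enough edges for two
spanning trees, and a connectivity argument shows that the two trees
exist (Section~\ref{sec:tool}).

The other old colors are merged beforehand, according to a schedule
that leaves the hypotheses of this argument intact
(Section~\ref{sec:even}). When their number is odd, one merge is left
over. It is made at the very end, on a $4$-cycle that reverses part of
$H$ without splitting it.

\subsection{Relation to prior work}

Merging cycles across $4$-cycles is a classical method. Conway, Sloane
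and Wilks \cite{csw} use it for Coxeter groups, and
Section~\ref{sec:odd} is their argument carried out for several colors
at once. An explicit formulation of merging along a spanning tree, as
in our Lemma~\ref{lem:switch}(a), is given by Verhoeff
\cite[\S2.5]{verhoeff}. Exchanging colors on $4$-cycles is also the
usual way to decompose Cartesian products; see Stong \cite{stong}, and
\v Cada, Kaiser, Rosenfeld and Ryj\'a\v cek \cite{ckrr} for prisms over
cubic graphs. Konstantinova and Medvedev \cite{km} partition $\Pi_n$
by the set of the last two letters, as we do, to construct a single
Hamilton cycle. Hussak \cite{hussak} constructs edge-disjoint Hamilton
cycles in the denser Cayley graph generated by all transpositions.

The count in Lemma~\ref{lem:trees} is modeled on the deduction, from
the theorem of Tutte \cite{tutte} and Nash-Williams \cite{nw}, that a
$4$-edge-connected graph has two disjoint spanning trees. We believe
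that the lemma itself and the induction of Section~\ref{sec:even} are
new.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the notation and the switching
operation, and Section~\ref{sec:inherited} quotes the matroid
partition theorem. Section~\ref{sec:tool} proves the main tool.
Sections~\ref{sec:odd} and~\ref{sec:even} treat odd and even degree,
and Section~\ref{sec:main} combines them. The appendix contains the
decomposition of $\Pi_5$ that starts the induction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patterns, blocks, and uniform sets}

Let $s_i$ swap the letters in positions $i$ and $i+1$, where positions
are numbered from $1$. Every swap changes the sign of a permutation,
so $\Pi_n$ is bipartite.

The \emph{pattern} of a word with distinct letters is the permutation
obtained by replacing each letter by its rank in the word. For
example, $7352$ has pattern $4231$. \emph{Block $x$} of $\Pi_n$
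consists of the words that end in $x$. Taking the pattern of the first
$n-1$ letters identifies each block with $\Pi_{n-1}$. Thus every
vertex or edge of $\Pi_{n-1}$ has one \emph{copy} in each block. The
edges between blocks are the $s_{n-1}$-edges, which we call
\emph{exits}. Each vertex lies on exactly one exit.

A set of edges of $\Pi_n$ is \emph{uniform} if it consists of all
copies of some set of edges of $\Pi_{n-1}$. We use the same name for
the two sets. In particular, a uniform perfect matching of $\Pi_n$ is
also regarded as a perfect matching of $\Pi_{n-1}$.

\subsection{Switching}

In an edge-colored graph, a $4$-cycle is an \emph{alternating square}
if its edges have colors $A,B,A,B$ in this order, with $A\ne B$. To
\emph{switch} it is to exchange the two colors on its four edges.
Switching preserves the degree of every color at every vertex.

A $2$-factor of a bipartite graph can be split into two perfect
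matchings, its \emph{halves}. For a Hamilton cycle the splitting is
unique. If a switch removes two edges from the same half, we put the
two new edges into that half, which remains a perfect matching.

\begin{lemma}[Switching]\label{lem:switch}
Let the color $A$ be a $2$-factor of a bipartite graph.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Take pairwise edge-disjoint alternating squares that contain the
color $A$. Regard each as an edge between the cycles of $A$ through
its two $A$-edges. If these edges form a forest, then switching all
the squares merges the cycles of each tree into one cycle.
\item If $A$ is a Hamilton cycle and an alternating square has one
edge in each half of $A$, then $A$ is a Hamilton cycle after the
switch.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Switch the squares one at a time. Each switch removes one edge
from each of two different cycles and joins the two resulting paths
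into a cycle.

(b) Let the square be $abcd$ with $ab,cd\in A$, and orient $A$ so that
it runs from $a$ to $b$. All edges in the half of $ab$ start in the
bipartition class of $a$, and all edges in the other half end there.
This class contains $c$, so $A$ runs from $d$ to $c$. Removing $ab$
and $cd$ therefore leaves a path from $b$ to $d$ and a path from $c$
to $a$. The edges $bc$ and $da$ join them into one cycle.
\end{proof}

\section{An inherited result: matroid partition}\label{sec:inherited}

The proof of the main theorem uses one result from the literature.

\begin{theorem}[Edmonds and Fulkerson \cite{ef}]\label{thm:ef}
Let $M_1$ and $M_2$ be matroids on a finite set $E$, with rank
functions $\mathrm{rk}_1$ and $\mathrm{rk}_2$. Then $E$ can be
partitioned into an independent set of $M_1$ and an independent set of
$M_2$ if and only if $|A|\le \mathrm{rk}_1(A)+\mathrm{rk}_2(A)$ for
all $A\subseteq E$.
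\end{theorem}

We apply it to the cycle matroids of two multigraphs with the same
edge set.

\section{A tool: two Hamilton cycles from two spanning trees}
\label{sec:tool}

Let $G$ be a bipartite graph with a spanning subgraph that is a
disjoint union of \emph{prisms} $C\,\square\,K_2$. Here $C$ is a
cycle, the \emph{base} of the prism. Over each base vertex lies a
\emph{rung}, and over each base edge lies a $4$-cycle, a \emph{prism
square}. Let $H$ be the $2$-factor formed by the two copies of every
base, and let $X$ be a $2$-factor of $G$ that is edge-disjoint
from~$H$.

A base vertex $v$ is \emph{open} if its rung belongs to $X$, and
\emph{closed} otherwise. For open $v$, let $X(v)$ be the cycle of $X$
through its rung. A prism is \emph{ordinary} if all its base vertices
are open, and \emph{special} otherwise. An \emph{interval} of a
special prism is a maximal path of open vertices in its base.

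A \emph{link} is an alternating square with colors $H$ and $X$ whose
$H$-edges lie in two different prisms, over base edges with open ends.
These two base edges are the \emph{feet} of the link, and the link
\emph{joins} the two prisms.

\begin{lemma}[Two trees]\label{lem:trees}
Let $T$ be a set of links with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)},itemsep=1pt]
\item The $X$-edges of the links lie on $2|T|$ different cycles of
$X$. There are exactly two further cycles of $X$, the \emph{spare}
cycles, and each of them contains rungs of two different ordinary
prisms.
\item The ordinary prisms and the links between them form a
$2$-connected graph.
\item No link joins two special prisms.
\item Every special prism contains a foot. Every interval that
contains a foot contains feet of links to two different ordinary
prisms.
\end{enumerate}
Then there is a set of alternating prism squares, edge-disjoint from
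each other and from the links, such that switching them and all the
links makes both $H$ and $X$ Hamilton cycles.
\end{lemma}

\begin{proof}
If $v$ is an end of a foot, then an $X$-edge of that link lies on
$X(v)$. So by (L1) the feet are pairwise vertex-disjoint. Deleting the
feet from the bases leaves paths, which we call \emph{stretches}. A
stretch is \emph{sound} if all its vertices are open. Let $\Gamma$ be
the multigraph with vertex set $T$ that has one edge for each stretch,
between the links whose feet it connects. It is $4$-regular and has
$2|T|$ edges.

\emph{Cuts.} We claim that for $\emptyset\ne D\subsetneq T$, at least
four edges of $\Gamma$ leave $D$, and at least three of them are
sound. Call a prism \emph{split} if it contains feet of links both in
$D$ and outside $D$. A split prism contributes at least two edges to
the cut. If two ordinary prisms are split, the claim follows.

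Otherwise, by (L2), the unsplit ordinary prisms form a connected
graph. All their links therefore lie on one side of the cut, say
outside $D$. By (L3), a link in $D$ joins a split ordinary prism $P$
to another prism, which must be special. Consider the interval of that
special prism which contains the foot. By (L4), it also contains a
foot of a link to an ordinary prism other than $P$, and this link is
not in $D$. Hence some stretch inside the interval leaves $D$. So the
special prism contributes at least two edges to the cut, at least one
of them sound, and $P$ contributes two sound edges. This proves the
claim.

\emph{Two graphs.} Let $V$ be the set of all base vertices, and let
$E$ be the set of base edges that are not feet. Then $|E|=|V|-2|T|$.
We define two multigraphs with edge set $E$.
\begin{itemize}[itemsep=1pt]
\item The \emph{red graph} arises from $(V,E)$ by identifying, for
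each link, the four ends of its feet. It is a subdivision of $\Gamma$
and has $|V|-3|T|$ vertices.
\item The vertices of the \emph{blue graph} are the cycles of $X$,
with the two cycles that meet each link identified. So it has one
vertex for each link and two spare vertices. An edge $vw\in E$ joins
$X(v)$ to $X(w)$ if $v$ and $w$ are open, and is a loop otherwise.
\end{itemize}
A spanning tree of the red graph and one of the blue graph have
together $(|V|-3|T|-1)+(|T|+1)=|E|$ edges. So if $E$ is partitioned
into a red forest and a blue forest, both are spanning trees.

\emph{The rank inequality.} For $A\subseteq E$, let $\nu(A)$ be $|A|$
minus the red rank of $A$, and let $\beta(A)$ be its blue rank. By
Theorem~\ref{thm:ef}, the partition exists if $\nu(A)\le\beta(A)$ for
all $A$.

Call a stretch \emph{missing} if it is not contained in $A$, and let
$\mu$ be the number of missing stretches. Delete them from $\Gamma$,
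and let $c$ be the number of components that remain. Delete also the
unsound stretches, and call the resulting components \emph{pieces};
let their number be $c'\ge c$. Then
\[
 \nu(A)=(2|T|-\mu)-|T|+c=|T|-\mu+c,
 \qquad
 \beta(A)\ge |T|-c'.
\]
The inequality holds because a sound stretch is a walk in the blue
graph between the vertices of its two links. It thus suffices to have
$\mu\ge c+c'$.

Suppose that $c'\ge2$, and consider one of the $c$ components, made up
of $j$ pieces. If $j=1$, it is a proper subset of $T$, and the four or
more edges that leave it are missing. If $j\ge2$, at least three sound
edges leave each of its pieces, and these edges are missing. In both
cases the component contains at least $2j+2$ ends of missing edges.
Summing over the components gives $2\mu\ge2c'+2c$.

Suppose that $c'=c=1$. If $\mu\ge2$, we are done. If $\mu\le1$, then
each spare vertex lies on a sound stretch that is not missing, since
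it lies on stretches of two different ordinary prisms. Hence
$\beta(A)=|T|+1\ge\nu(A)$.

\emph{Switching.} We obtain a blue spanning tree $U\subseteq E$ such
that $E\setminus U$ is a red spanning tree. The edges of $U$ have open
ends, so the prism squares over them are alternating. No two edges of
$U$ share a base vertex, since that vertex would be isolated in the
red tree. The prism squares over $U$ and the links are therefore
pairwise edge-disjoint. They form a spanning tree on the cycles of
$X$, so switching them makes $X$ a Hamilton cycle by
Lemma~\ref{lem:switch}(a).

For $H$, switch the prism squares first. Every base contains an edge
of $U$, because the red tree has no cycle. So deleting $U$ cuts the
bases into paths. Each path now carries one cycle of $H$, formed by
its two copies and the rungs at its ends. The red tree is obtained
from these paths by contracting the feet and identifying them in
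pairs. Hence the links form a spanning tree on the paths, and
Lemma~\ref{lem:switch}(a) applies again.
\end{proof}

\section{The odd-degree case}\label{sec:odd}

For a finite Coxeter system $(W,S)$ and $J\subseteq S$, let $G_J$ be
the Cayley graph of $W_J=\langle J\rangle$, with edges $\{g,gs\}$ for
$s\in J$. In type $A_{n-1}$, the graph $G_S$ is $\Pi_n$.

\begin{proposition}[Adding a leaf]\label{prop:leaf}
Let $(W,S)$ be a finite Coxeter system of rank $2k+1\ge3$, let $u$ be
a leaf of its diagram, and let $J=S\setminus\{u\}$. If $G_J$ has a
Hamilton decomposition, then so does $G_S$.
\end{proposition}

\begin{proof}
Let $K$ consist of the $2k-1$ generators in $J$ that commute with $u$.
Choose a rooted spanning tree on the cosets of $W_J$, in which
adjacent cosets are joined by a $u$-edge. Color the root coset by a
Hamilton decomposition. If a parent $gW_J$ has the child $guW_J$,
color the child by transporting the colors along left multiplication
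by $gug^{-1}$. This map sends $gw$ to $gwu$ for every $w\in W_K$. So
each edge inside $gW_K$ forms an alternating square with its image and
two $u$-edges, where the $u$-edges have an extra color.

Every color has an edge inside $gW_K$ at each vertex of this set. We
can therefore choose greedily $k$ disjoint edges inside $gW_K$, one of
each color. Indeed, each chosen edge rules out at most six starting
vertices for the next, and $|W_K|\ge2^{2k-1}>6(k-1)$. Squares chosen
for different tree edges lie in different cosets of $W_{K\cup\{u\}}$.
Switch all of them and apply Lemma~\ref{lem:switch}(a) to each of the
$k$ colors.
\end{proof}

\section{The even-degree case}\label{sec:even}

\subsection{Good decompositions}

Let $m\ge5$ be odd and put $r=(m-3)/2$. We write a Hamilton
decomposition of $\Pi_m$ as $H,Z_1,\dots,Z_r$, and we mark a half $R$
of $H$ and a half $Q$ of $Z_1$.

\begin{definition}[Good decompositions]
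For $m\ge7$, the decomposition is \emph{good} if:
\begin{enumerate}[label=\textup{(G\arabic*)},itemsep=1pt]
\item $R$ is uniform, and at most four exits of $H$ meet any one
block;
\item $Q$ contains no exit;
\item if $m\ge9$, there is a path $pvwq$ in $\Pi_{m-1}$ with $vw\in R$
such that all copies of $pv$ and $wq$ belong to $Z_r$.
\end{enumerate}
\end{definition}

For $m=5$ we use the following substitute, which is proved in
Appendix~\ref{app}.

\begin{lemma}[The base decomposition]\label{lem:base}
The graph $\Pi_5$ has a Hamilton decomposition $H,Z_1$ with halves
$R,Q$ such that $R$ is uniform and, for each block $F$, there is a
path $pvwq$ in $\Pi_4$ with $vw\in R$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item The copies of $pv$ and $wq$ in $F$ belong to $Q$. If $F$ is
block $1$ or block $5$, this holds in both of these blocks.
\item In every block, the copy of at least one of $pv$ and $wq$
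belongs to $Q$.
\item Deleting the copies of $p$ and $v$ in $F$ from $H$ leaves two
paths. Each contains the copies in $F$ of two $R$-edges that avoid
$p,v,w,q$.
\item The edge of $H\setminus R$ at the copy of $w$ in $F$ is not an
exit.
\end{enumerate}
\end{lemma}

\begin{theorem}[Induction step]\label{thm:step}
Suppose that $m=5$, or that $m\ge7$ is odd and $\Pi_m$ has a good
decomposition. Then $\Pi_{m+2}$ has a good decomposition.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:step}. Fix the given
decomposition of $\Pi_m$, and write $n=m+2=2h+1$, so that $h\ge3$. By
an \emph{$R$-edge} we mean an edge of the perfect matching $R$ of
$\Pi_{m-1}$.

\subsection{Sheets, prisms, and cells}

Put $t=s_{n-2}$ and $u=s_{n-1}$. The \emph{sheet} $(y,x)$ consists of
the words of $\Pi_n$ that end in $yx$. Identify it with $\Pi_m$ by the
pattern of the first $m$ letters, and color its edges by the given
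decomposition. We keep the names $H$, $Z_i$, $R$ and $Q$ for the
resulting edge sets of $\Pi_n$. The $t$-edges and $u$-edges receive a
new color $X$.

The $u$-edges match the sheets $(y,x)$ and $(x,y)$ and preserve
patterns. Together with the two cycles of $H$ in these sheets they
form a prism, the \emph{prism $\{x,y\}$}. Its base is the cycle $H$ of
$\Pi_m$.

The \emph{cell} $\{x,y,z\}$ consists of the words whose last three
letters are $x,y,z$ in some order. For each vertex $v$ of $\Pi_{m-1}$,
the cell contains one hexagon of $X$, formed by the six words whose
first $m-1$ letters have pattern $v$. The prism $\{x,y\}$ meets this
cell over one block of $\Pi_m$, whose number is the rank of $z$ in
$[n]\setminus\{x,y\}$.

An edge $e$ of $\Pi_{m-1}$ has six lifts to the cell, one for each
order of the last three letters. They lie on two kinds of $4$-cycles.
\begin{itemize}[itemsep=1pt]
\item The \emph{$u$-square of $e$ in the prism $\{x,y\}$} consists of
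the lifts ending in $zyx$ and $zxy$ and two $u$-edges. It is
alternating.
\item The \emph{$t$-square of $e$ at level $x$} consists of the lifts
ending in $zyx$ and $yzx$ and two $t$-edges. It connects the prisms
$\{x,y\}$ and $\{x,z\}$, and it is alternating if the two lifts have
the same color. This is always so when $e\in R$.
\end{itemize}
Level $x$ is a \emph{mirror level} if $y$ and $z$ are consecutive in
$[n]\setminus\{x\}$. Then its two prisms meet the cell over the same
block of $\Pi_m$, and all its $t$-squares are alternating.

\subsection{The schedule}

Letters are now added modulo $n$. We designate the $n-1$ prisms
\[
 g_a=\{a,a+h\},\qquad 1\le a\le n-1,
\]
as \emph{special}, and the others as \emph{ordinary}. Since $h$ is
coprime to $n$, the special pairs form a Hamilton path on $[n]$. A
level is \emph{forbidden} if it connects two special prisms. Each cell
has at most one forbidden level.

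Three kinds of cells play a particular role. The table gives the gaps
between their letters in cyclic order.
\[
\begin{array}{l|l|l|l}
 \text{name}&\text{cell}&\text{range}&\text{gaps}\\ \hline
 \text{special}&c_a=\{a,a+1,a+h\}&1\le a\le n-1&(1,h-1,h+1)\\
 \text{plain}&c_{a,d}=\{a,a+d,a+d+1\}&a\in[n],\ 1\le d\le h-1
   &(d,1,n-d-1)\\
 \text{root}&c_0=\{h,n-1,n\}&&(h,1,h)
\end{array}
\]
The gaps show that all these cells are distinct. Each of them meets at
most one special prism, so none has a forbidden level. (In $c_0$, the
prism $\{h,n\}$ is ordinary.) The special cell $c_a$ meets $g_a$, and
its only mirror level is $a+h$. Level $h$ of the root cell is a mirror
level.

A \emph{site} in a cell is a path $pvwq$ in $\Pi_{m-1}$ with $vw\in R$,
together with a $t$-square or $u$-square of $pv$ and one of $wq$ in
that cell. Each of the two squares must alternate between $X$ and some
$Z_i$, which we call its color. We call $vw$ the \emph{middle edge} of
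the site. The \emph{shadow} of the site is the set of the two or three
$R$-edges that meet the path.

Group the colors $Z_i$ into pairs $(Z_1,Z_2),(Z_3,Z_4),\dots$, leaving
$Z_r$ alone if $r$ is odd. For each pair we ask for the following
sites, each with one square of either color:
\begin{enumerate}[label=\textup{(S\arabic*)},itemsep=1pt]
\item for every mirror level of every cell, a site with two
$t$-squares at that level;
\item in every special cell $c_a$, a site with two $u$-squares in
$g_a$.
\end{enumerate}
If $r$ is odd, we also ask for the following sites, with both squares
of color $Z_r$:
\begin{enumerate}[label=\textup{(S\arabic*)},start=3,itemsep=1pt]
\item in every plain cell $c_{a,d}$, a site with $t$-squares at the
levels $a$ and $a+d$;
\item in every special cell $c_a$, a site with a $u$-square in $g_a$
and a $t$-square at level $a+h$.
\end{enumerate}

\begin{lemma}[The schedule spans]\label{lem:schedule}
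The squares of each paired color form a spanning tree on the sheets.
If $r$ is odd, so do the squares of color $Z_r$ together with one
$t$-square at level $h$ of the root cell.
\end{lemma}

\begin{proof}
For each color, the $u$-squares connect the $n$ blocks of $\Pi_n$
along the path of special pairs. It remains to see that the
$t$-squares form a tree on the sheets $(y,x)$ for each fixed $x$. For
a paired color they form a path, in increasing order of $y$.

For the unpaired color, label the sheet $(x+j,x)$ by
$j\in\{\pm1,\dots,\pm h\}$. For $1\le d\le h-1$, the cell $c_{x,d}$
connects $d$ to $d+1$, and the cell $c_{x-d,d}$ connects $-d$ to $1$.
This is a tree on all labels except $-h$. If $x\ne h$, the cell
$c_{x-h}$ connects $-h$ to $-h+1$. If $x=h$, the root cell connects
$-h$ to $h$.
\end{proof}

\subsection{Choosing the sites}

We need one more configuration. Let $F_0$ be the block of $\Pi_m$ that
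belongs to the mirror level $h$ of the root cell. A \emph{root
configuration} is a path $w_1w_2w_3w_4$ in $\Pi_{m-1}$ and a further
edge $w_2w_5$, such that
\begin{itemize}[itemsep=0pt]
\item $w_1w_2$ and $w_3w_4$ are $R$-edges;
\item the copy of $w_2w_3$ in $F_0$ belongs to $H\setminus R$;
\item the copy of $w_2w_5$ in $F_0$ belongs to $Z_r$, and to $Q$ if
$r=1$.
\end{itemize}
The five vertices are distinct, by their edge colors and by
bipartiteness. The \emph{shadow} of the configuration consists of
$w_1w_2$, $w_3w_4$ and the $R$-edge at $w_5$. We regard it as a shadow
in the root cell.

\begin{lemma}[Choice of sites]\label{lem:sites}
The sites and the root configuration can be chosen so that the
following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item In each cell the shadows are pairwise disjoint, and at least
three $R$-edges lie outside all of them.
\item Every $Z_1$-edge of a site square belongs to $Q$.
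\item Let $c_a$ be a special cell, and let $F$ be the block of $\Pi_m$
over which $g_a$ meets it. Delete from the base of $g_a$ the vertices
under the $u$-squares of the sites. Then each remaining path either
lies in $F$, or contains the copies in $F$ of two $R$-edges outside
the shadows of $c_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $m=5$.} Here $r=1$, so a cell has at most one shadow,
and there are $12$ $R$-edges. This gives (a).

In a plain cell $c_{a,d}$, let $F$ be the block over which the prism
$\{a,a+d\}$ meets the cell, and take the path of Lemma~\ref{lem:base}
for $F$. By (ii), one of its outer edges has both lifts at level $a+d$
in $Q$. Use the other outer edge at level $a$. Either this is a mirror
level, or the letters $a+d$ and $a+d+1$ are $n$ and $1$, in which case
the two blocks involved are $1$ and $5$. So both lifts lie in $Q$
by~(i).

In a special cell, take the path for the block $F$ named in (c). Use
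$pv$ for the $u$-square and $wq$ for the $t$-square. Then (b) follows
from (i), and (c) from (iii). For the root configuration, take the
path for $F_0$, put $w_2=w$ and $w_5=q$, and use (iv).

\emph{The case $m\ge7$.} Every vertex of $\Pi_m$ has an edge of each
color that is not an exit, and by (G2) its edge in $Q$ is not an exit.
By (G1), the block $F_0$ contains an edge of $H\setminus R$. So a root
configuration exists, and we choose it first. If $r$ is odd, then
$m\ge9$, and we use the path of (G3) for all sites (S3).

For each of the other sites, both squares lie over a single block $F$
of $\Pi_m$. We choose these sites one at a time. Let $Y$ be the set of
vertices of $\Pi_{m-1}$ covered by the shadows already chosen in the
cell. If the cell is special, add to $Y$ the ends of every $R$-edge
whose copy in $F$ meets an exit of $H$. A cell receives at most
$3\lfloor r/2\rfloor+1\le2r$ sites, so $|Y|\le12r+8$.

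For every vertex $y$ of $\Pi_{m-1}$, fix a neighbor $f(y)$ such that
the copy of the edge in $F$ has the first required color. Define
$f'(y)$ likewise for the second color. For the color $Z_1$, use the
edge in $Q$. Every vertex has at most two preimages under each map.
Given $v$, let $w$ be its partner in $R$, and put $p=f(v)$ and
$q=f'(w)$. The number of $v$ for which the path $pvwq$ meets $Y$ is at
most
\[
 5|Y|\le 30m-50<(m-1)!.
\]
So some such path avoids $Y$. Its shadow avoids $Y$ too, since $Y$ is
a union of $R$-edges. This gives (b) and the disjointness in (a). The
shadows of a cell contain at most $6r+3$ of the $(m-1)!/2$ $R$-edges,
which completes (a).

For (c), note that no deleted vertex lies on an exit of $H$. A
remaining path therefore has both ends in $F$. If it leaves $F$, it
contains two exits with different ends in $F$. The edges of $R$ at
these ends lie outside the shadows, so they belong to the path. They
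are distinct, since otherwise $H$ would have only two vertices in~$F$.
\end{proof}

Now switch all squares of all sites. They are pairwise edge-disjoint,
by Lemma~\ref{lem:sites}(a). By Lemmas~\ref{lem:schedule}
and~\ref{lem:switch}(a), every paired color becomes a Hamilton cycle.
If $r$ is odd, then $Z_r$ has two cycles, and these separate the two
sheets at level $h$ of the root cell.

The color $H$ is unchanged. For each site $pvwq$, the hexagons of $p$
and $v$ have been merged into one cycle of $X$, and so have those of
$w$ and $q$. All other hexagons are intact. The closed base vertices
are those under the $u$-squares, so the words \emph{special} and
\emph{ordinary} now agree with Section~\ref{sec:tool}.

\subsection{The links}

In each cell, discard the middle edges of its sites. In the root cell,
discard also $w_1w_2$ and $w_3w_4$. We assign a level to every
remaining $R$-edge of the cell, as follows.
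\begin{itemize}[itemsep=2pt]
\item \emph{Special cells.} In $c_a$, consider the paths of
Lemma~\ref{lem:sites}(c) that do not lie in $F$. On each of them
choose two $R$-edges as provided there, and give them the levels $a$
and $a+h$. Give all other $R$-edges the level $a+1$, which connects
two ordinary prisms. This includes the $R$-edges that remain in the
shadows, so level $a+1$ is used.
\item \emph{Other cells.} An $R$-edge in the shadow of a site gets a
level that is neither forbidden nor used by that site. Such a level
exists, because a site (S1) uses only one level and a plain cell has
no forbidden level. In the root cell, the $R$-edge at $w_5$ gets level
$h$. The $R$-edges outside the shadows get levels that are not
forbidden, in such a way that each such level is used at least once.
This is possible by Lemma~\ref{lem:sites}(a).
\end{itemize}
Let $T$ consist of the $t$-squares of these $R$-edges at their
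assigned levels, together with the $t$-square of $w_2w_3$ at level $h$
of the root cell.

\begin{lemma}\label{lem:links}
The set $T$ consists of links and satisfies \textup{(L1)--(L4)}.
\end{lemma}

\begin{proof}
No square in $T$ uses a $t$-edge of a site square, so all of them
alternate between $H$ and $X$. Closed vertices occur only in the
prisms $g_a$, over the shadows of $c_a$. The links of these shadows
are at level $a+1$ and do not meet $g_a$. Hence all feet have open
ends.

(L1) Every hexagon contributes exactly one $X$-edge to $T$, with two
kinds of exceptions. The hexagons at the ends of a middle edge $vw$
contribute none, but they have been merged with those of $p$ and $q$.
The hexagons of $w_1$ and $w_4$ in the root cell contribute none, and
they are the two spare cycles. Each contains a rung of the ordinary
prism $\{h,n\}$ and one of the ordinary prism $\{n-1,n\}$.

(L2) Any two ordinary prisms $\{x,y\}$ and $\{x,z\}$ are joined by a
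link at level $x$ of the cell $\{x,y,z\}$. So the graph in (L2) is,
apart from multiple edges, the line graph of the graph of ordinary
pairs on $[n]$. The latter contains the cycle $1,2,\dots,n$ and is
thus $2$-edge-connected. Its line graph is therefore $2$-connected.

(L3) No forbidden level has been used.

(L4) The intervals of $g_a$ are the paths of
Lemma~\ref{lem:sites}(c). An interval that lies in $F$ contains no
foot, since its $R$-edges have level $a+1$ or have been discarded.
There is at least one other interval, and each such interval contains
feet of links to the ordinary prisms $\{a,a+1\}$ and $\{a+1,a+h\}$.
\end{proof}

\subsection{Conclusion of the proof}

Apply Lemma~\ref{lem:trees}, which makes $H$ and $X$ Hamilton cycles
and changes no other color. If $r$ is even, we now have a Hamilton
decomposition of $\Pi_n$.

\emph{The last switch.} Let $r$ be odd. Each switch made by
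Lemma~\ref{lem:trees} removed two edges from the same half of $H$. So
$H$ has one half that descends from $R$ and one that descends from
$H\setminus R$. Consider the $t$-square of $w_2w_5$ at level $h$ of
the root cell. Its two lifts of $w_2w_5$ still have color $Z_r$, and
they lie on the two different cycles of $Z_r$. Its $t$-edge at $w_5$
entered $H$ through the link of an $R$-edge. Its $t$-edge at $w_2$
entered $H$ through the link of $w_2w_3$. These two edges thus lie in
different halves of $H$. By Lemma~\ref{lem:switch}, switching this
square makes $Z_r$ a Hamilton cycle and keeps $H$ a Hamilton cycle.

\emph{The new decomposition is good.} Let the final color $Z_1$ take
the role of $H$, and let $X$ take the role of $Z_1$. If $r\ge2$, list
the final color $Z_2$ last.

(G1) Let $R'$ be the initial edge set $Z_1\setminus Q$. It is a
perfect matching of $\Pi_n$. It is uniform, because it has the same
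patterns in every sheet. Only edges of $Q$ have been removed from
$Z_1$, so $R'$ is a half of the final cycle. The exits of that cycle
come from one $u$-square in each special prism. Every letter lies in
at most two special pairs, so at most four of these exits meet any
block.

(G2) Initially the $t$-edges and the $u$-edges are the two halves of
$X$. Every switch on $X$ replaced two $t$-edges or two $u$-edges by
edges inside sheets. So the half that descends from the $t$-edges
contains no $u$-edge.

(G3) Let $n\ge9$, so that $r\ge2$. The initial color $Z_2$ is uniform
in $\Pi_n$, and its spanning tree of switches removed fewer than
$2n^2$ of its edges. The patterns of the removed edges meet fewer than
$4n^2$ of the $(n-1)!/2$ edges of $R'$ in $\Pi_{n-1}$. Since
$4n^2<(n-1)!/2$, some edge $vw$ of $R'$ meets none of them. Extend it
at both ends by edges of the initial color $Z_2$. This gives the
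required path, and Theorem~\ref{thm:step} is proved.\qed

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\ge2$, the graph $\Pi_n$ has a Hamilton decomposition.
\end{theorem}

\begin{proof}
The graph $\Pi_2$ is a single edge, and $\Pi_3$ is a hexagon.
Lemma~\ref{lem:base} covers $n=5$, and Theorem~\ref{thm:step} covers
all odd $n\ge7$ by induction. For even $n\ge4$, apply
Proposition~\ref{prop:leaf} to the decomposition of $\Pi_{n-1}$, with
$u=s_{n-1}$.
\end{proof}

\begin{corollary}\label{cor:coxeter}
The standard Cayley graph of every irreducible finite Coxeter group of
odd rank has a Hamilton decomposition.
\end{corollary}

\begin{proof}
Rank $1$ is trivial. The irreducible types of odd rank $d\ge3$ are
$A_d$, $B_d$, $D_d$, $E_7$ and $H_3$. In each diagram there is a leaf
whose removal leaves $A_{d-1}$. Combine Theorem~\ref{thm:main} with
Proposition~\ref{prop:leaf}.
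\end{proof}

\section{Conclusion}

The conjecture of Shi and Lu holds for every $n$. In even degree, all
but polynomially many of the switches in each induction step are
supplied by Lemma~\ref{lem:trees}, which uses only a partition into
prisms and the connectivity of the links.

\subsection{Future work}

\begin{itemize}[itemsep=2pt]
\item \emph{Other Coxeter groups.} We have not treated $B_{2k}$ and
$D_{2k}$ for $k\ge2$, nor $E_6$, $E_8$, $F_4$ and $H_4$.
Lemma~\ref{lem:trees} does not depend on the type, but the schedule
does.
\item \emph{Generation.} The matroid partition is computed on a set of
factorial size. It would be interesting to have a decomposition in
which the color of an edge can be found in time polynomial in~$n$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{abs} B.~Alspach, J.-C.~Bermond, and D.~Sotteau, Decomposition
into cycles I: Hamilton decompositions, in \emph{Cycles and Rays},
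Kluwer, 1990, 9--18.
\bibitem{bryant} D.~Bryant and M.~Dean, Vertex-transitive graphs that
have no Hamilton decomposition, \emph{J. Combin. Theory Ser. B} 114
(2015), 237--246.
\bibitem{ckrr} R.~\v Cada, T.~Kaiser, M.~Rosenfeld, and
Z.~Ryj\'a\v cek, Hamiltonian decompositions of prisms over cubic
graphs, \emph{Discrete Math.} 286 (2004), 45--56.
\bibitem{csw} J.~H.~Conway, N.~J.~A.~Sloane, and A.~R.~Wilks, Gray
codes for reflection groups, \emph{Graphs Combin.} 5 (1989), 315--325.
\bibitem{ef} J.~Edmonds and D.~R.~Fulkerson, Transversals and matroid
partition, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 147--153.
\bibitem{hussak} W.~Hussak, Disjoint Hamilton cycles in transposition
graphs, \emph{Discrete Appl. Math.} 206 (2016), 56--64.
\bibitem{johnson} S.~M.~Johnson, Generation of permutations by
adjacent transposition, \emph{Math. Comp.} 17 (1963), 282--285.
\bibitem{km} E.~V.~Konstantinova and A.~N.~Medvedev, Small cycles,
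generalized prisms and Hamiltonian cycles in the Bubble-sort graph,
\emph{Inform. Process. Lett.} 168 (2021), 106094.
\bibitem{muetze} T.~M\"utze, Combinatorial Gray codes---an updated
survey, \emph{Electron. J. Combin.}, Dynamic Survey DS26.
\bibitem{nw} C.~St.~J.~A.~Nash-Williams, Edge-disjoint spanning trees
of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.
\bibitem{shi} H.-Z.~Shi, P.-F.~Niu, and J.-B.~Lu, One conjecture of
bubble-sort graphs, \emph{Inform. Process. Lett.} 111 (2011),
926--929.
\bibitem{stong} R.~Stong, Hamilton decompositions of Cartesian
products of graphs, \emph{Discrete Math.} 90 (1991), 169--190.
\bibitem{trotter} H.~F.~Trotter, Algorithm 115: Perm, \emph{Comm. ACM}
5 (1962), 434--435.
\bibitem{tutte} W.~T.~Tutte, On the problem of decomposing a graph
into $n$ connected factors, \emph{J. London Math. Soc.} 36 (1961),
221--230.
\bibitem{verhoeff} T.~Verhoeff, A proof of Lehmer's permutation
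conjecture for neighbor-swap graphs, arXiv:2610.01240 (2026).
\end{thebibliography}

\appendix
\section{The base decomposition}\label{app}

This appendix proves Lemma~\ref{lem:base}. Let $\theta$ add $1$ modulo
$5$ to every letter; it is an automorphism of $\Pi_5$. Each orbit of
$\theta$ contains one word that ends in $5$. We call the first four
letters of that word the \emph{reduced form} of the words in the
orbit.

\subsection{The two cycles}

The tables list words $a_0,\dots,a_{23}$ and $b_0,\dots,b_{23}$, with
the reduced form below each word.

\begin{center}\small
\begin{tabular}{l|cccccccc}
$a_0,\dots,a_7$&13245&13254&31254&31524&13524&15324&15234&15243\\
&1324&2431&4231&4213&2413&2143&2134&3241\\ \hline
$a_8,\dots,a_{15}$&15423&15432&15342&51342&51432&51423&51243&51234\\
&3214&4321&4312&3412&3421&2314&2341&1234\\ \hline
$a_{16},\dots,a_{23}$&51324&53124&53214&35214&35124&35142&53142&53412\\
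&1243&1423&1432&4132&4123&1342&3142&3124
\end{tabular}

\bigskip
\begin{tabular}{l|cccccccc}
$b_0,\dots,b_7$&13245&13425&14325&14352&13452&31452&31425&34125\\
&1324&1342&1432&4213&4123&1423&3142&3412\\ \hline
$b_8,\dots,b_{15}$&34152&43152&43125&41325&41352&41532&45132&54132\\
&1243&2143&4312&4132&2413&2431&2341&3241\\ \hline
$b_{16},\dots,b_{23}$&51432&15432&14532&14523&15423&51423&54123&45123\\
&3421&4321&4231&3124&3214&2314&2134&1234
\end{tabular}
\end{center}

Extend the lists by $a_{j+24}=\theta^2(a_j)$ and
$b_{j+24}=\theta^3(b_j)$. In particular, $a_{24}=35412$ and
$b_{24}=41523$. In both lists, consecutive words differ by an adjacent
swap, and each of the $24$ reduced forms occurs once in the table. So
$H=(a_0,\dots,a_{119})$ and $Z_1=(b_0,\dots,b_{119})$ are Hamilton
cycles. No two reduced forms are cyclically consecutive in both
tables, so the cycles are edge-disjoint. Put
\[
 R=\{a_ja_{j+1}: j\text{ odd}\},\qquad
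 Q=\{b_jb_{j+1}: j\text{ odd}\}.
\]
The sets $H$, $Z_1$, $R$ and $Q$ are all invariant under $\theta$.

\subsection{The required properties}

Let $\rho$ add $1$ modulo $4$ to every letter of a word of $\Pi_4$.
Then $\theta^x$ maps the copy of a vertex $v$ in block $5$ to the copy
of $\rho^{x-1}(v)$ in block $x$. In particular, blocks $1$ and $5$ are
colored alike.

By the first table, $R$ contains no exit, and in block $5$ it follows
a simple rule. It applies $s_1$ when the first two letters have the
same parity, and $s_3$ otherwise. This rule is invariant under $\rho$,
so $R$ is uniform.

By the symmetry $\theta$, it suffices to give the path for block $5$.
Take
\[
 p=1234,\qquad v=1324,\qquad w=3124,\qquad q=3214.
\]
Then $vw\in R$. The second table shows that, in block $5$, the half
$Q$ contains $\rho^i(pv)$ for $i=0,1,3$ (at $j=23,13,3$) and
$\rho^i(wq)$ for $i=0,1,2$ (at $j=19,17,1$). Both edges occur for
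$i=0$, which gives (i). At least one occurs for every $i$, which
gives~(ii).

The copies of $v$ and $p$ in block $5$ are $a_0$ and $a_{87}$. The
path $a_1,\dots,a_{86}$ contains the copies of the $R$-edges
$\{2314,2341\}$ and $\{2431,4231\}$, at $j=37$ and $j=73$. The path
$a_{88},\dots,a_{119}$ contains those of $\{1423,1432\}$ and
$\{4132,4123\}$, at $j=89$ and $j=91$. This gives (iii). Finally, the
edge of $H\setminus R$ at $a_{119}=31245$ leads to $a_{118}=31425$,
which gives~(iv).\qed

\end{document}
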